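# Limit theory and multiple tests for depth-trimmed means of functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A widely used robust location estimator for functional data ranks the curves by an integrated depth and averages the deepest ones. Its consistency has been studied since 2001, but to our knowledge its limit distribution is unknown and its bootstrap has not been justified. We settle both questions for the Fraiman–Muniz depth, the modified band depth and related projection depths. We derive a root-$n$ expansion with an explicit influence function, in which the estimation of the depth contributes at first order. The expansion holds for almost every trimming proportion whenever the depth has an absolutely continuous law. For Gaussian processes with Hölder correlation, and for monotone transformations of them with polynomial growth, it holds for every trimming proportion. Without absolute continuity the estimator can be inconsistent. Efron's bootstrap is valid under the same assumptions as the expansion. This yields multiple contrast tests with asymptotic strong family-wise error control in heteroscedastic factorial designs.

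## 1 Introduction

Samples of curves often contain atypical members, and a few of them can dominate the sample mean function. Fraiman and Muniz [11] therefore proposed to measure the centrality of a curve by integrating a univariate depth over the domain, and to average only the most central curves. The modified band depth [14] and depths built from projections [6, 7] have the same form.

Inference has not kept pace with the use of these estimators. Consistency results were given in [11], and the sample depth itself is well understood [7, 18]. Bootstrap confidence regions for the trimmed mean were examined by simulation in [5]. Munko, Ditzhaus, Pauly, Smaga and Zhang [17] recently constructed multiple tests for mean functions in heteroscedastic factorial designs. They name trimmed means and depth-based estimators as open directions. Such tests require a limit distribution, and we are not aware of one for any trimmed mean based on an integrated functional depth.

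The closest results are finite-dimensional. Stigler [19] treated the scalar trimmed mean. Dümbgen [9], Zuo [20] and Massé [16] treated depth-weighted or depth-trimmed means in $\mathbb R^q$. For curves, a limit theory exists for the spatial median [12], which solves an estimating equation and involves no trimming.

There are two obstacles in the functional case. First, the retained curves lie in a random, generally nonconvex subset of an infinite-dimensional space, so the usual entropy arguments are not available. Second, the limit depends on the distribution of the curves on a level surface of the depth. Even the existence of this surface distribution has to be proved.

We overcome the first obstacle by a law of large numbers for the roughly $\sqrt n$ curves near the trimming boundary. Local empirical measures of this kind were studied for fixed Euclidean sets by Einmahl and Khmaladze [10]. For the second, we exploit that the depth decreases along rays from the median curve. We combine this with the stratification method of Davydov, Lifshits and Smorodina [8]. The resulting measure is a relative of the Gaussian surface measures of [1], but our construction does not need a twice differentiable depth.

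Section 2 fixes the model. Section 3 contains the limit theorems, Section 4 the bootstrap and Section 5 the multiple tests. Section 6 gives two examples that mark the limits of the theory, and Section 7 concludes. All proofs are in the supplement.

## 2 Testing Problem for Depth-Trimmed Means

### 2.1 Model and Hypotheses

Let $\mathcal T=(0,1)$, and let $X,X_1,\dots,X_n$ be i.i.d. random elements of $\mathcal L_2(\mathcal T)$. Let $(\Theta,w)$ be a countably generated probability space, and let $(x,\theta)\mapsto x(\theta)\in\mathbb R$ be jointly measurable. The main case is *pointwise evaluation*, where $\Theta=\mathcal T$ and $w$ is Lebesgue measure. Another is projection, $x(\theta)=\langle x,\theta\rangle$.

Write $F_\theta$ for the distribution function of $X(\theta)$ and $F_{n,\theta}$ for its empirical version. Put $u_x(\theta)=F_\theta(x(\theta))$. For $\psi:[0,1]\to\mathbb R$, the population and sample depths are
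$$
D(x)=\int\psi(u_x(\theta))\,dw(\theta),\qquad D_n(x)=\int\psi\big(F_{n,\theta}(x(\theta))\big)\,dw(\theta).
$$
The Fraiman–Muniz depth has $\psi(u)=1-|u-\frac12|$. The modified band depth has $\psi(u)=2u(1-u)$.

Fix a trimming proportion $p\in(0,1)$. The *depth-trimmed mean* $\widehat\mu$ is the average of the $n_p=n-\lfloor pn\rfloor$ curves with the largest sample depth, with ties broken arbitrarily. If $\mathrm P(D(X)\le d)=p$, its target is
$$
\mu=\mathrm E[X\mid D(X)>d].
$$
Instead of $D_n$ we allow any sample depth $\widehat D_n$ that differs from $D_n$ by $o_P(n^{-1/2})$, uniformly over the sample curves. This covers the usual U-statistic form of the modified band depth. Its difference from $D_n$ is $O(1/n)$ in the sample and $O_P(\log n/n)$ in a bootstrap sample.

In a factorial design we observe $k$ independent samples with arbitrary, possibly different, laws. Let $\boldsymbol\mu=(\mu_1,\dots,\mu_k)^\top$ collect their trimmed means. For given matrices $\mathbf H_\ell$ and square integrable functions $\mathbf c_\ell$, we test
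$$
\mathcal H_{0,\ell}:\ \mathbf H_\ell\boldsymbol\mu=\mathbf c_\ell,\qquad \ell\in\{1,\dots,R\}. \tag{1}
$$
Suppose that $\psi(u)=\psi(1-u)$ and that each law is symmetric about its mean function. Then, for pointwise evaluation or projections, $\mu_i$ is that mean function, and (1) is the testing problem of [17].

### 2.2 Assumptions

Put $U=u_X$ and $\mathcal U=\{u\in\mathcal L_2(w):0\le u\le1\}$. The pair $\xi=(X,U)$ takes values in the Polish space $\mathbb E=\mathcal L_2(\mathcal T)\times\mathcal U$.

**Assumption 1.**

- **(A1)** $F_\theta$ is continuous for $w$-almost every $\theta$.
- **(A2)** $\psi$ is $L$-Lipschitz and continuously differentiable outside a finite set $\mathcal N$. We put $\psi'=0$ on $\mathcal N$.
- **(A3)** The proportion $p$ is *regular*. This means that there are a level $d$ with $\mathrm P(D(X)\le d)=p$ and a finite measure $\nu\ne0$ on $\mathbb E$ with three properties.
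  - (i) For all $a<b$, weakly as $\varepsilon\downarrow0$,
  $$\nu^{a,b}_\varepsilon:=\varepsilon^{-1}\mathrm P\big(\xi\in\cdot\,,\ d+a\varepsilon<D(X)\le d+b\varepsilon\big)\to(b-a)\nu .$$
  - (ii) $\mathrm E[\|X\|^2;D(X)>d]<\infty$ and $\mathrm E[\|X\|^2;|D(X)-d|\le\varepsilon]=O(\varepsilon)$.
  - (iii) For $\nu$-almost every $(y,u)$, we have $w\{\theta:u(\theta)\in\mathcal N\}=0$.

**Remark 1 (On the assumptions).** The mass $f=\nu(\mathbb E)$ is the density of $D(X)$ at $d$, and $\nu/f$ is the law of the data on the trimming boundary. No smoothness of the paths and no symmetry is assumed. Moments are needed only for retained curves and curves near the boundary. Theorems 2 and 3 derive (A3) from concrete conditions.

## 3 Limit Distribution of the Depth-Trimmed Mean

By (A3) and the portmanteau theorem, $\int\|y\|^2d\nu<\infty$. Define the boundary mean and a kernel on $\mathcal U\times\mathcal U$ by
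$$
\mu_\partial=\frac1f\int y\,\nu(dy,du),\qquad 
h(u,v)=\int\psi'(u(\theta))\big(\mathbb 1\{v(\theta)\le u(\theta)\}-u(\theta)\big)\,dw(\theta).
$$

**Theorem 1.** *Under Assumption 1,*
$$
\sqrt n(\widehat\mu-\mu)=\frac1{\sqrt n}\sum_{i=1}^nI(X_i)+o_P(1)\quad\text{in }\mathcal L_2(\mathcal T),
$$
*where*
$$
I(x)=\frac1{1-p}\Big[(x-\mu_\partial)\mathbb 1\{D(x)>d\}+\int(y-\mu_\partial)\,h(u,u_x)\,\nu(dy,du)\Big]-(\mu-\mu_\partial). \tag{2}
$$
*Moreover, $\mathrm EI(X)=0$ and $\mathrm E\|I(X)\|^2<\infty$. Hence $\sqrt n(\widehat\mu-\mu)$ converges in distribution to a centered Gaussian element $G$ with the covariance operator of $I(X)$.*

**Remark 2 (Effect of estimating the depth).** The integral in (2) is the contribution of the estimated depth, and it need not vanish under symmetry. For constant curves with a symmetric scalar law, it is exactly the term that turns the trimmed variable into the Winsorized one. Standard errors that treat the depth as known are therefore wrong in general.

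We next determine when (A3) holds. Call $\psi$ *central* if it is Lipschitz, $\psi(u)=\psi(1-u)$, and $\psi'$ is positive and Lipschitz on $[0,\frac12)$. Both depths of Section 2.1 have central $\psi$.

**Theorem 2.** *Assume (A1), (A2) and $\mathrm E\|X\|^2<\infty$.*

*(a) The Lebesgue measure of the set of regular $p$ equals the mass of the absolutely continuous part of the law of $D(X)$. In particular, almost every $p$ is regular if and only if this law is absolutely continuous.*

*(b) Let $\psi$ be central and use pointwise evaluation. Let $X(t)=g_t(Z(t))$ with each $g_t$ strictly increasing, where $Z=\sum_q\zeta_qe_q$ converges almost surely in $\mathcal L_2(\mathcal T)$ and the $e_q$ are deterministic. Suppose that each $\zeta_q$ has a conditional density given the other coefficients. Suppose also that the $Z(t)$ have median zero and densities bounded uniformly in $t$. Then $D(X)$ is absolutely continuous.*

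Part (b) includes every measurable Gaussian process with positive variance function, every $t$-process built from one, and their increasing transformations. Dependent and skewed coefficients are allowed.

For a large class of models there is no exceptional set at all.

**Theorem 3.** *Let $\psi$ be central and use pointwise evaluation. Let $Z$ be a centered Gaussian process with unit variance whose correlation function satisfies, for some $\beta\in(0,1]$ and $K\ge1$,*
$$
1-\rho(s,t)\le K\,\frac{(t-s)^\beta}{\min(s,1-t)^K},\qquad 0<s<t<1. \tag{3}
$$
*Let $X(t)=g_t(Z(t))$, where $g$ is jointly measurable and each $g_t$ is continuous and strictly increasing. Assume $|g_t(z)|\le\sigma(t)(1+|z|^r)$ for some $\sigma\in\mathcal L_2(\mathcal T)$ and $r\ge1$. Then Assumption 1 holds for every $p\in(0,1)$.*

Condition (3) covers Brownian motion, the Brownian bridge and fractional Brownian motion after standardization. It also covers every Gaussian process on $[0,1]$ with Hölder continuous covariance and positive variance, of finite or infinite rank.

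## 4 Nonparametric Bootstrap

The covariance of $G$ involves the surface measure $\nu$, which is difficult to estimate directly. Resampling avoids this. Draw $n$ curves with replacement, recompute the depths within the new sample, and let $\widehat\mu^*$ be its trimmed mean.

**Theorem 4.** *Under Assumption 1, the conditional law of $\sqrt n(\widehat\mu^*-\widehat\mu)$ given the data converges weakly, in probability, to the law of $G$.*

Recomputing the depths is what reproduces the integral term in (2).

## 5 General Multiple Tests

Let the sample sizes be $n_1,\dots,n_k$ with total $n$, and assume $n_i/n\to\tau_i>0$. Following the integrated statistics of [17], put
$$
T_{n,\ell}(\mathbf c)=n\int_{\mathcal T}(\mathbf H_\ell\widehat{\boldsymbol\mu}-\mathbf c)^\top\widehat{\mathbf W}_\ell\,(\mathbf H_\ell\widehat{\boldsymbol\mu}-\mathbf c)\,dt .
$$
The positive semidefinite weight functions must satisfy $\sup_t\|\widehat{\mathbf W}_\ell(t)\|=O_P(1)$ and $\int\|\widehat{\mathbf W}_\ell-\mathbf W_\ell\|\,dt\to0$ in probability, for bounded deterministic $\mathbf W_\ell$. Identity weights qualify. So do ridge-regularized inverses of consistent pointwise scale matrices.

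The critical values are balanced across hypotheses, as in [2, 17].

**Algorithm 1.**

1. Resample within each group and compute $\widehat{\boldsymbol\mu}^*$.
2. Define $T^*_{n,\ell}$ by replacing $\mathbf H_\ell\widehat{\boldsymbol\mu}-\mathbf c$ with $\mathbf H_\ell(\widehat{\boldsymbol\mu}^*-\widehat{\boldsymbol\mu})$. Let $q_\ell(b)$ be its conditional $(1-b)$-quantile.
3. Put $\widehat b=\sup\{b:\mathrm P^*(T^*_{n,\ell}>q_\ell(b)\text{ for some }\ell)\le\alpha\}$, where $\alpha\in(0,1)$.
4. Reject $\mathcal H_{0,\ell}$ if $T_{n,\ell}(\mathbf c_\ell)>q_\ell(\widehat b)$. Reject the global hypothesis if any local one is rejected.

Let $\mathbf G=(G_i/\sqrt{\tau_i})_{i\le k}$ consist of independent limits from Theorem 1. Put $Q_\ell=\int(\mathbf H_\ell\mathbf G)^\top\mathbf W_\ell\,\mathbf H_\ell\mathbf G\,dt$.

**Theorem 5.** *Let each group satisfy Assumption 1, and suppose that no $Q_\ell$ is almost surely zero. Then*
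$$
\mathrm P\big(T_{n,\ell}(\mathbf H_\ell\boldsymbol\mu)\le q_\ell(\widehat b)\text{ for all }\ell\big)\to1-\alpha .
$$
*Thus the family-wise error rate is asymptotically at most $\alpha$ for every pattern of true and false hypotheses. If $\mathbf W_\ell$ is positive definite almost everywhere and $\mathcal H_{0,\ell}$ is false, then it is rejected with probability tending to one.*

## 6 Examples

### 6.1 Curves with a Random Phase

Some condition on the law of the depth is necessary, even for bounded analytic curves.

**Proposition 1.** *Let $X(t)=\cos2\pi(t-V)$ with $V$ uniform on $[0,1]$, and use the modified band depth. Then, for every $p\in(0,1)$, the estimator $\widehat\mu$ does not converge in probability to a deterministic function.*

Here all curves have the same population depth, so the ranking is decided entirely by sampling noise.

### 6.2 The Deepest Curve

The deepest sample curve is often used as a functional median, but it admits no root-$n$ theory. Let $X$ be Gaussian of infinite rank and let $x_0$ be any target. Projecting onto $q$ principal components gives $\mathrm P(\|X-x_0\|\le\varepsilon)=O(\varepsilon^q)$ for every $q$. Hence, for every $a>0$, we have $\min_i\|X_i-x_0\|>n^{-a}$ with probability tending to one.

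## 7 Discussion and Outlook

Depth-trimmed means admit the same kind of inference as the sample mean function: a root-$n$ Gaussian limit, a valid bootstrap and coherent multiple tests. The assumptions have been verified for almost all trimming proportions in broad non-Gaussian models, and for all proportions in the models of Theorem 3.

Several questions remain. Outside Theorem 3 we do not locate the exceptional null set. It is avoided almost surely if $p$ is drawn at random from a short interval. The results are asymptotic, concern fully observed curves and are not uniform over distributions. We have not studied finite-sample performance. We also give no limit theory at levels that belong to the singular continuous part of the depth distribution.

---

# Supplement

## S1 Auxiliary Theorems

The sample and the bootstrap are treated together. Let $(M_1,\dots,M_n)$ be either $(1,\dots,1)$ or a multinomial$(n;\frac1n,\dots,\frac1n)$ vector independent of the data. Put $U_j=u_{X_j}$ and
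$$
A_\theta(v)=\frac1{\sqrt n}\sum_{j}M_j\big(\mathbb 1\{U_j(\theta)\le v\}-v\big),\qquad a_\theta=\sup_v|A_\theta(v)|,
$$
$$
o_\theta(\delta)=\sup_{|v-v'|\le\delta}|A_\theta(v)-A_\theta(v')|,\qquad S_n=\Big(\int a_\theta^2\,dw\Big)^{1/2}.
$$
We use three standard facts.

**(F1)** By (A1), the law of $A_\theta$ is the same for almost all $\theta$. It is the uniform empirical process, plus its bootstrap version in the multinomial case. The Dvoretzky–Kiefer–Wolfowitz inequality [15] gives $\mathrm Ea_\theta^2\le4$. Donsker's theorem and its bootstrap version [3] then give $\lim_{\delta\to0}\limsup_n\mathrm Eo_\theta(\delta)=0$.

**(F2)** For i.i.d. square integrable elements of a separable Hilbert space, the central limit theorem holds. Its bootstrap version holds conditionally on the data, almost surely [13].

**(F3)** Let $Z=\sum\zeta_qe_q$ be a Gaussian Karhunen–Loève expansion with standard normal $\zeta_q$. The support of $Z$ is the closed span of the $e_q$. If $\Lambda$ is a measurable seminorm with $\Lambda(Z)<\infty$ almost surely, then $\mathrm P(\Lambda(Z)\ge j)\le Ce^{-cj^2}$ and $\Lambda(\sum a_qe_q)\le C_0(\sum a_q^2)^{1/2}$. See [4, Chapters 2–3].

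For $u\in\mathcal U$ define
$$
\widetilde\Delta_n(u)=\sqrt n\int\Big[\psi\big(u+n^{-1/2}A_\theta(u)\big)-\psi(u)\Big]dw,
$$
$$
\Delta_n(u)=\int\psi'(u)A_\theta(u)\,dw=\frac1{\sqrt n}\sum_jM_jh(u,U_j).
$$
Inside the integrals, $u$ stands for $u(\theta)$. Both quantities are bounded by $LS_n$. Call $u$ *good* if $w\{u\in\mathcal N\}=0$.

**Lemma S1.** *Let $u_0$ be good and let $\varepsilon>0$. There are $r>0$ and random variables $0\le e_n\le2LS_n$ with $\limsup_n\mathrm Ee_n\le\varepsilon$ such that, whenever $\|u-u_0\|\le r$,*
$$
|\widetilde\Delta_n(u)-\Delta_n(u_0)|\le e_n,\qquad|\Delta_n(u)-\Delta_n(u_0)|\le e_n .
$$

*Proof.* For $\eta>0$ let $\omega_\eta(\delta)$ be the supremum of $|\psi'(v)-\psi'(v')|$ over $\operatorname{dist}(v,\mathcal N)\ge\eta$ and $|v-v'|\le\delta$. Then $\omega_\eta\le2L$, and $\omega_\eta(\delta)\to0$ as $\delta\to0$.

Consider the set of $\theta$ with $\operatorname{dist}(u_0(\theta),\mathcal N)<\eta$ or $|u(\theta)-u_0(\theta)|>\delta$. Its measure is at most
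$$
\pi_0=w\{\operatorname{dist}(u_0,\mathcal N)<\eta\}+r^2/\delta^2 .
$$
On this set, the integrands of $\widetilde\Delta_n(u)$ and $\Delta_n(u)$ differ from that of $\Delta_n(u_0)$ by at most $2La_\theta$. Off it, they differ by at most $Lo_\theta(\delta)+a_\theta\,\omega_\eta(\delta+a_\theta/\sqrt n)$. So both differences in the lemma are at most
$$
2LS_n\sqrt{\pi_0}+\int\big[Lo_\theta(\delta)+a_\theta\,\omega_\eta(\delta+a_\theta/\sqrt n)\big]dw .
$$
Let $e_n$ be the minimum of this bound and $2LS_n$. By (F1),
$$
\limsup_n\mathrm Ee_n\le4L\sqrt{\pi_0}+L\limsup_n\mathrm Eo_\theta(\delta)+2\omega_\eta(2\delta).
$$
Choose first $\eta$, then $\delta$, then $r$ small. ∎

The next lemma is a form of the stratification method [8].

**Lemma S2.** *Let $W=\sum\zeta_qe_q$ converge almost surely in $\mathcal L_2(\mathcal T)$, and let each $\zeta_q$ have a conditional density given the others. Let $\mathcal D:\mathcal L_2(\mathcal T)\to\mathbb R$ be Lipschitz. Suppose that almost surely there is $\varphi\in\mathcal L_2(\mathcal T)$ with $\partial_{e_q}\mathcal D(W)=\langle\varphi,e_q\rangle$ for all $q$ and $\langle\varphi,W\rangle\ne0$. Then $\mathcal D(W)$ is absolutely continuous.*

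*Proof.* Let $B\subset\mathbb R$ be a Borel null set. A Lipschitz function on $\mathbb R$ has derivative zero almost everywhere on the preimage of $B$. Conditioning on all coefficients except $\zeta_q$ therefore gives
$$
\mathrm P\big(\mathcal D(W)\in B,\ \partial_{e_q}\mathcal D(W)\ne0\big)=0.
$$
Since $\langle\varphi,W\rangle\ne0$, at least one of these derivatives is nonzero almost surely. ∎

## S2 Proofs

### Proof of Theorems 1 and 4

Let $\widehat\mu^M$ be the trimmed mean of the sample containing $M_i$ copies of $X_i$. We show that
$$
\sqrt n(\widehat\mu^M-\mu)=n^{-1/2}\sum_iM_iI(X_i)+o_P(1). \tag{4}
$$

Write $\xi_i=(X_i,U_i)$, $s_i=\sqrt n(D(X_i)-d)$ and $\widehat s_i=\sqrt n(\widehat D_n(X_i)-d)$. Only indices with $M_i>0$ matter. By (A1), almost surely and for almost all $\theta$, the $X_i(\theta)$ and the $U_i(\theta)$ have the same ranks. Hence
$$
\max_i|\widehat s_i-s_i-\widetilde\Delta_n(U_i)|=:\epsilon_n=o_P(1). \tag{5}
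$$
Let $M_i'$ be the number of retained copies of $X_i$, and let $c_n$ be the smallest retained value of $\widehat s_i$. Then $M_i'=M_i$ if $\widehat s_i>c_n$, and $M_i'=0$ if $\widehat s_i<c_n$.

*Step 1: counts near the boundary.* For a $\nu$-continuity set $B$, put
$$
C_n^B(a)=n^{-1/2}\sum_iM_i\mathbb 1\{\xi_i\in B\}\big(\mathbb 1\{s_i>a\}-\mathbb 1\{s_i>0\}\big).
$$
By (A3)(i), its mean tends to $-a\nu(B)$. Its variance is at most $2\mathrm P(|s_1|\le|a|)$, which tends to zero. Since $C_n^B$ is monotone,
$$
\sup_{|a|\le a_0}|C_n^B(a)+a\nu(B)|\to0\quad\text{in probability, for every }a_0. \tag{6}
$$

*Step 2: the cutoff is tight.* By (6), for each fixed $a$,
$$
n^{-1/2}\Big(\sum_iM_i\mathbb 1\{s_i>a\}-n_p\Big)=n^{-1/2}\Big(\sum_iM_i\mathbb 1\{s_i>0\}-n_p\Big)-af+o_P(1).
$$
The first term on the right is $O_P(1)$, and $f>0$. Also $\max_i|\widehat s_i-s_i|\le LS_n+\epsilon_n=O_P(1)$. It follows that $c_n=O_P(1)$.

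It therefore suffices to work on the event $\Omega_K=\{|c_n|+LS_n+\epsilon_n<K\}$ for an arbitrary fixed $K$. On this event, the difference $\delta_i=M_i'-M_i\mathbb 1\{s_i>0\}$ satisfies $|\delta_i|\le M_i\mathbb 1\{|s_i|\le K\}$.

*Step 3: the boundary contribution.* We claim that
$$
R_n:=n^{-1/2}\sum_i\delta_i(X_i-\mu_\partial)-\int(y-\mu_\partial)\big(\Delta_n(u)-c_n\big)\,d\nu=o_P(1). \tag{7}
$$

Fix $\varepsilon\in(0,1)$. By (A3)(iii), there is a compact set of points $(y,u)$ with good $u$ whose complement has $\nu$-mass at most $\varepsilon$. Cover it by finitely many balls with $\nu$-null boundaries, centered at points $(y_j,u_j)$ of the set. Take the radii below $\varepsilon$ and small enough for Lemma S1. Let $e_{nj}$ be the variables given by that lemma.

Make the balls disjoint to obtain continuity sets $B_1,\dots,B_J$. The remaining set $B_0$ is a continuity set with $\nu(B_0)\le\varepsilon$.

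For $j\ge1$ put $a_j=c_n-\Delta_n(u_j)$ and $b_j=e_{nj}+\epsilon_n+\varepsilon$. Both are bounded on $\Omega_K$. By (5) and Lemma S1, every $i$ with $\xi_i\in B_j$ satisfies
$$
M_i\mathbb 1\{s_i>a_j+b_j\}\le M_i'\le M_i\mathbb 1\{s_i>a_j-b_j\}.
$$
Hence (6) yields
$$
\Big|n^{-1/2}\sum_{\xi_i\in B_j}\delta_i-\big(\Delta_n(u_j)-c_n\big)\nu(B_j)\Big|\le(e_{nj}+\varepsilon)\nu(B_j)+o_P(1). \tag{8}
$$

On each $B_j$ with $j\geq1$, replace $X_i$ by $y_j$ in the sum in (7). The total error is at most
$$
\varepsilon n^{-1/2}\sum_iM_i\mathbb 1\{|s_i|\le K\}=2Kf\varepsilon+o_P(1).
$$
In the integral over $B_j$, replace $(y,u)$ by $(y_j,u_j)$. The error is at most $\varepsilon K\nu(B_j)+e_{nj}\int_{B_j}\|y-\mu_\partial\|\,d\nu$. Together with (8), the cells $B_1,\dots,B_J$ contribute to $\|R_n\|$ at most
$$
3Kf\varepsilon+2\sum_{j\ge1}(e_{nj}+\varepsilon)\int_{B_j}\big(\|y-\mu_\partial\|+1\big)\,d\nu+o_P(1).
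$$
Without the $o_P(1)$ term, the expectation of this bound has upper limit $O(\varepsilon)$.

On $B_0$, the norm of the sum is bounded by a variable with expectation
$$
\sqrt n\,\mathrm E\big[\|X-\mu_\partial\|;\ \xi\in B_0,\ |s_1|\le K\big].
$$
By Cauchy–Schwarz and (A3)(i)–(ii), its upper limit is $O(\sqrt\varepsilon)$. The integral over $B_0$ is $O(\sqrt\varepsilon)$ by Cauchy–Schwarz as well. All constants depend only on $K$, $\psi$ and the law of $X$. Markov's inequality and $\varepsilon\downarrow0$ prove (7).

*Step 4: conclusion.* Since $\int(y-\mu_\partial)\,d\nu=0$, the cutoff $c_n$ drops out of (7). Using $n_p(\widehat\mu^M-\mu_\partial)=\sum_iM_i'(X_i-\mu_\partial)$, we obtain
$$
\frac{n_p}{\sqrt n}(\widehat\mu^M-\mu_\partial)=\frac1{\sqrt n}\sum_iM_i\Big[(X_i-\mu_\partial)\mathbb 1\{D(X_i)>d\}+\int(y-\mu_\partial)h(u,U_i)\,d\nu\Big]+o_P(1).
$$
Because $n_p/n=1-p+O(1/n)$ and $\sum_iM_i=n$, this gives (4).

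We have $|h|\le L$ and $\mathrm Eh(u,U)=0$ for every $u$. So $I(X)$ is centered and, by (A3)(ii), square integrable. Taking $M_i\equiv1$ and using (F2) proves Theorem 1.

Subtracting the two versions of (4) gives
$$
\sqrt n(\widehat\mu^*-\widehat\mu)=n^{-1/2}\sum_i(M_i-1)I(X_i)+o_P(1).
$$
By Markov's inequality, the remainder also vanishes conditionally on the data, in probability. Theorem 4 follows from (F2). ∎

### Proof of Theorem 2

(a) Decompose the law of $D(X)$ as $\pi=g(y)\,dy+\pi_s$ with $\pi_s$ singular. Let $\kappa_y$ be the conditional law of $\xi$ given $D(X)=y$. Take a countable convergence-determining family of bounded continuous functions on $\mathbb E$ that contains $1$. Add to it the function $(x,u)\mapsto\|x\|^2$.

For each $\phi$ in this family, $y\mapsto\mathrm E[\phi(\xi);D(X)\le y]$ has bounded variation. Its derivative at Lebesgue-almost every $d$ is $g(d)\int\phi\,d\kappa_d$.

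By (A1) and Fubini's theorem, $U$ is almost surely good. Hence, for $g(y)\,dy$-almost every $d$, conditions (i)–(iii) hold with $\nu=g(d)\kappa_d\ne0$. The quantile function maps Lebesgue measure on $(0,1)$ to $\pi$. So the regular $p$ have measure at least $\int g$.

Conversely, if $p$ is regular, the distribution function of $D(X)$ has a finite positive derivative at $d$. Thus $d$ is the unique $p$-quantile. Points with a finite derivative form a $\pi_s$-null set, which gives the reverse inequality.

(b) Let $F_t^Z$ be the distribution function of $Z(t)$, and put $\Psi_t=\psi\circ F_t^Z$. Then $D(X)=\mathcal D(Z)$ with $\mathcal D(z)=\int\Psi_t(z(t))\,dt$. The $\Psi_t$ are uniformly Lipschitz.

Almost surely, for almost every $t$, the function $F_t^Z$ has a positive derivative at $Z(t)$, and $F_t^Z(Z(t))\ne\frac12$. Since the median is zero and $\psi$ is central, $\varphi(t)=\Psi_t'(Z(t))$ exists and $\varphi(t)Z(t)<0$. By dominated convergence, $\varphi$ represents the directional derivatives of $\mathcal D$ at $Z$. Lemma S2 applies. ∎

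### Proof of Theorem 3

Conditions (A1) and (A2) are immediate, with $\mathcal N=\{\frac12\}$. Also $\mathrm E\|X\|^2<\infty$. By (3), we may take $Z$ continuous on $(0,1)$.

Let $\Phi$ be the standard normal distribution function. Then $U=\Phi(Z)$ and $D(X)=\mathcal D(Z)$, where
$$
\Psi=\psi\circ\Phi,\qquad\mathcal D(z)=\int\Psi(z(t))\,dt .
$$
Put $\Psi'(0)=0$. The function $z\mapsto-z\Psi'(z)$ is Lipschitz and positive off zero. After rescaling $\psi$, both it and $\Psi$ are 1-Lipschitz. Hence
$$
\kappa(z)=-\int z(t)\Psi'(z(t))\,dt
$$
is 1-Lipschitz on $\mathcal L_2(\mathcal T)$ and positive for $z\ne0$.

For any $z$ and $v$, the map $s\mapsto\mathcal D(z+sv)$ is Lipschitz. For all but countably many $s$,
$$
\frac d{ds}\mathcal D(z+sv)=\int\Psi'(z+sv)\,v\,dt\le-\kappa(z+sv)+\|z+sv-v\|. \tag{9}
$$

We also record:

$(\ast)$ *If $W$ is a centered Gaussian element of $\mathcal L_2(\mathcal T)$ that is not almost surely zero, then $\mathcal D(W)$ is absolutely continuous.*

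To see this, apply Lemma S2 to the Karhunen–Loève expansion of $W$ with $\varphi=\Psi'(W)$. Where $\operatorname{Var}W(t)=0$, all eigenfunctions with positive eigenvalue vanish almost everywhere. Elsewhere $W(t)\ne0$ almost surely. Finally, $\langle\varphi,W\rangle=-\kappa(W)<0$.

In particular, there is $d$ with $\mathrm P(D(X)\le d)=p$, and $\psi(0)<d<\psi(\frac12)$. Below, $c$ and $C$ are positive constants that depend only on the model and on $d$.

*Step 1: a seminorm and a lower bound for $\kappa$.* Write $Z=\sum_q\zeta_qe_q$ with orthogonal $e_q$ and decreasing $\lambda_q=\|e_q\|^2>0$. Let $\mathbb L$ be the closed span of the $e_q$.

Approximate $Z$ by a step function on $N$ equal cells. Use the value zero on cells within distance $\delta'$ of the endpoints, and the left endpoint value on the others. By (3), the mean squared error is at most $2(\delta'+1/N)+2KN^{-\beta}\delta'^{-K}$. Take $\delta'=N^{-\gamma}$ with $\gamma=\beta/(K+1)$. Optimality of the Karhunen–Loève expansion gives $\sum_{q>N}\lambda_q\le CN^{-\gamma}$. Thus $\sum_qq^{\gamma/2}\lambda_q<\infty$.

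Choose $\delta,\varepsilon_0>0$ and $0<a_0<b_0$ with the following two properties:

- If $|z|<a_0$ throughout $[\delta,1-\delta]$, then $\mathcal D(z)>d+\varepsilon_0$.
- If $|z|>b_0$ throughout $[\delta,1-\delta]$, then $\mathcal D(z)<d-\varepsilon_0$.

This is possible because $\Psi(\infty)<d<\Psi(0)$.

Let $[z]$ be the Hölder seminorm of order $\beta/4$ on $[\delta,1-\delta]$. For $z=\sum z_qe_q\in\mathbb L$ put
$$
\Lambda(z)=\Big(\int(1+\sigma^2)|z|^{2r}dt\Big)^{1/(2r)}+[z]+\Big(\sum_q(q^{-2}+q^{\gamma/2}\lambda_q)z_q^2\Big)^{1/2}.
$$
By Kolmogorov's continuity theorem and the bounds above, $\Lambda(Z)<\infty$ almost surely. So (F3) applies. Moreover,
$$
\|z\|\le\Lambda(z),\qquad\Big(\sum_{q\le N}z_q^2\Big)^{1/2}\le N\Lambda(z),\qquad\Big\|\sum_{q>N}z_qe_q\Big\|\le N^{-\gamma/4}\Lambda(z). \tag{10}
$$
Thus the sets $\{\Lambda\le j\}$ are relatively compact in $\mathcal L_2(\mathcal T)$. Also $\|X\|\le\|\sigma\|+\Lambda(Z)^r$.

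Let $j\ge1$, and suppose that $\Lambda(z)\le j$ and $|\mathcal D(z)-d|\le\varepsilon_0$. By the intermediate value theorem, $a_0\le|z(t)|\le b_0$ for some $t\in[\delta,1-\delta]$. Hölder continuity then gives $a_0/2\le|z|\le2b_0$ on an interval of length at least $cj^{-4/\beta}$. Therefore
$$
\kappa(z)\ge\kappa_j:=cj^{-4/\beta}, \tag{11}
$$
where we may assume $\kappa_j\le1$.

*Step 2: a uniform bound near the level surface.* We show that, for integers $j\ge1$ and $0<\varepsilon\le\varepsilon_0$,
$$
\mathrm P\big(j-1\le\Lambda(Z)<j,\ |\mathcal D(Z)-d|\le\varepsilon\big)\le C\varepsilon\,j^Ce^{-cj^2}. \tag{12}
$$

Choose $N\le Cj^C$ with $N^{-\gamma/4}j\le\kappa_j/4$. If this exceeds the rank of $Z$, let $N$ be the rank. Write $(\zeta_1,\dots,\zeta_N)=e^s\vartheta$ with $|\vartheta|=1$, and condition on $\vartheta$ and on $Z^>=\sum_{q>N}\zeta_qe_q$. Then $s$ has density
$$
\varpi(s)\propto\exp(Ns-e^{2s}/2),
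$$
and $Z=z(s):=e^s\sum_{q\le N}\vartheta_qe_q+Z^>$. As in (9), for almost every $s$,
$$
\frac d{ds}\mathcal D(z(s))\le-\kappa(z(s))+\|Z^>\|. \tag{13}
$$

Let $E$ be the set of $s$ for which $z(s)$ lies in the event in (12). For $s\in E$, (10) and (11) give
$$
e^s\le Nj,\qquad\|Z^>\|\le\kappa_j/4,\qquad\kappa(z(s))\ge\kappa_j .
$$
Choose $\eta\in[cj^{-C},1]$ with $2\eta C_0Nj\le\kappa_j/4$ and $\eta(N+e^2N^2j^2)\le1$. For $s\in E$ and $|s'-s|\le\eta$, (F3) gives $\Lambda(z(s')-z(s))\le\kappa_j/4$. Consequently,
$$
\kappa(z(s'))\ge\tfrac34\kappa_j,\qquad\Lambda(z(s'))\ge j-2,\qquad|\log\varpi(s')-\log\varpi(s)|\le1 .
$$

Partition $\mathbb R$ into intervals $J$ of length $\eta$. If $J$ meets $E$, the derivative in (13) is at most $-\kappa_j/2$ on $J$. Hence $E\cap J$ has length at most $4\varepsilon/\kappa_j$, and
$$
\int_{E\cap J}\varpi\le\frac{4e^2\varepsilon}{\kappa_j\eta}\int_J\varpi .
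$$
Every such $J$ lies in $\{s:\Lambda(z(s))\ge j-2\}$. Summing over $J$ and removing the conditioning bounds the left side of (12) by
$$
\frac{4e^2\varepsilon}{\kappa_j\eta}\,\mathrm P(\Lambda(Z)\ge j-2).
$$
Now (F3) proves (12).

Summing (12) over $j$ with weights $(\|\sigma\|+j^r)^2$ proves (A3)(ii). It also shows that
$$
\delta_j:=\sup_{0<\varepsilon\le\varepsilon_0}\varepsilon^{-1}\mathrm P\big(\Lambda(Z)>j,\ |\mathcal D(Z)-d|\le\varepsilon\big)\to0\quad\text{as }j\to\infty. \tag{14}
$$

*Step 3: local surface measures.* Fix $z_0\in\mathbb L\setminus\{0\}$ and put $\kappa_0=\kappa(z_0)$. Let $B$ be the open ball of radius $\kappa_0/8$ about $z_0$. Choose a finite linear combination $v$ of the $e_q$ in $B$. By (9), $\mathcal D$ decreases in direction $v$ at rate at least $\kappa_0/2$ throughout $B$.

Write $Z=Z'+\zeta v$, where $\zeta$ is normal with density $p_\zeta$ and independent of $Z'$. Given $Z'$, the line $s\mapsto Z'+sv$ meets $B$ in an open interval. On that interval there is at most one root $s_d$ of $\mathcal D(Z'+sv)=d$. When it exists, put $z_d=Z'+s_dv$.

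We claim that, almost surely, $z_d$ vanishes only on a null set whenever it exists. Fix $t\in(0,1)$.

- If $v(t)=0$, then $z_d(t)=Z(t)$, which is nonzero almost surely.
- If $v(t)\ne0$, then $z_d(t)=0$ forces $z_d=W_t:=Z-Z(t)v/v(t)$, and hence $\mathcal D(W_t)=d$. This has probability zero. Indeed, either $W_t=0$ almost surely and $\mathcal D(W_t)=\psi(\frac12)\ne d$, or $(\ast)$ applies.

Fubini's theorem proves the claim. By dominated convergence, $\partial_v\mathcal D(z_d)$ therefore exists almost surely. It is at most $-\kappa_0/2$.

Let $\chi$ be continuous with $0\le\chi\le1$, supported in a smaller closed ball inside $B$. Let $\phi$ be bounded and continuous on $\mathbb E$, and write $\xi(z)=(g(z),\Phi(z))$. The growth bound on $g$ shows that $s\mapsto\xi(Z'+sv)$ is almost surely continuous. Consider
$$
\varepsilon^{-1}\mathrm E\big[\phi(\xi)\chi(Z)\mathbb 1\{d+a\varepsilon<\mathcal D(Z)\le d+b\varepsilon\}\mid Z'\big].
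$$
This is bounded in absolute value by $2(b-a)\|\phi\|_\infty\|p_\zeta\|_\infty/\kappa_0$. If there is no root, it vanishes for small $\varepsilon$. If there is a root, the relevant values of $s$ form an interval that shrinks to $s_d$ and has length $(b-a)\varepsilon/|\partial_v\mathcal D(z_d)|+o(\varepsilon)$.

By dominated convergence, its expectation tends to $(b-a)\int\phi\,d\nu_\chi$, where
$$
\int\phi\,d\nu_\chi=\mathrm E\Big[\mathbb 1\{s_d\text{ exists}\}\,\frac{\phi(\xi(z_d))\,\chi(z_d)\,p_\zeta(s_d)}{|\partial_v\mathcal D(z_d)|}\Big].
$$
This defines a finite measure $\nu_\chi$. By the claim, it satisfies (A3)(iii).

*Step 4: the global surface measure.* The closure of $\{z\in\mathbb L:\Lambda(z)\le j,\ |\mathcal D(z)-d|\le\varepsilon_0\}$ is compact and does not contain zero. Choose finitely many functions $\chi$ as in Step 3 whose sum is at most one everywhere and equals one on this set. Let $\nu_j$ be the sum of their measures $\nu_\chi$. By (14),
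$$
\limsup_{\varepsilon\downarrow0}\Big|\int\phi\,d\nu^{a,b}_\varepsilon-(b-a)\int\phi\,d\nu_j\Big|\le\max(|a|,|b|)\,\delta_j\|\phi\|_\infty . \tag{15}
$$
With $(a,b)=(0,1)$, this shows that $\nu_j$ and $\nu_l$ differ by at most $\delta_j+\delta_l$ in total variation norm. So $\nu_j$ converges in total variation to a finite measure $\nu$. This measure inherits (A3)(iii), and (15) gives (A3)(i).

It remains to show that $\nu\ne0$. Some $z\in\mathbb L$ has $\mathcal D(z)<d$, while $\mathcal D(0)>d$. Hence $\mathcal D(z_0)=d$ for some $z_0\in\mathbb L\setminus\{0\}$. Apply Step 3 at $z_0$, with $\chi=1$ near $z_0$.

For small $s>0$ we have $\mathcal D(z_0-sv)>d>\mathcal D(z_0+sv)$. By continuity, these inequalities persist in a neighborhood of $z_0$. This neighborhood has positive probability by (F3). So, with positive probability, the root exists and $\chi(z_d)=1$. Thus $\nu(\mathbb E)\ge\nu_\chi(\mathbb E)>0$. ∎

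### Proof of Theorem 5

By Theorems 1 and 4 and independence of the groups, $\sqrt n(\widehat{\boldsymbol\mu}-\boldsymbol\mu)$ converges in distribution to $\mathbf G$. So does $\sqrt n(\widehat{\boldsymbol\mu}^*-\widehat{\boldsymbol\mu})$, conditionally and in probability.

The assumptions on the weights imply that the quadratic forms converge uniformly on compact subsets of $\mathcal L_2$, in probability. Therefore $(T_{n,\ell}(\mathbf H_\ell\boldsymbol\mu))_\ell$ and $(T^*_{n,\ell})_\ell$ both converge in distribution to $(Q_\ell)_\ell$, the latter conditionally.

Each $Q_\ell$ is a nontrivial weighted sum of independent $\chi^2_1$ variables. Its distribution function $\Gamma_\ell$ is thus continuous and strictly increasing on $[0,\infty)$. The variable $V=\max_\ell\Gamma_\ell(Q_\ell)$ has no atoms. Its support is $[0,1]$, because it is a continuous function of $\mathbf G$ and the support of $\mathbf G$ is a linear space.

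Hence $b\mapsto\mathrm P(V>1-b)$ is continuous and strictly increasing. For each $b$, the bootstrap probability in Algorithm 1 converges to this function in probability. By monotonicity, $\widehat b$ converges to the solution $b_0$ of $\mathrm P(V>1-b_0)=\alpha$. Then $q_\ell(\widehat b)\to\Gamma_\ell^{-1}(1-b_0)$ in probability, which proves the coverage statement.

A true hypothesis has $\mathbf c_\ell=\mathbf H_\ell\boldsymbol\mu$, so it can be rejected only if coverage fails. For a false hypothesis with positive definite $\mathbf W_\ell$, the ratio $T_{n,\ell}(\mathbf c_\ell)/n$ has a positive limit, while the critical value is $O_P(1)$. ∎

### Proof of Proposition 1

Let $|\cdot|$ denote distance on the circle $\mathbb R/\mathbb Z$. The curve with phase $v$ has $u_v(t)=1-2|t-v|$, so its depth is $\frac13$ for every $v$.

Put $\delta=|v-v'|$. For $\delta>0$, the set $\{u_{v'}\le u_v\}$ is a half circle that extends $\delta/2$ to one side of $v$ and $(1-\delta)/2$ to the other. Integrating $\psi'(u_v(t))=8|t-v|-2$ over it gives
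$$
h(u_v,u_{v'})=\frac13-2\delta(1-\delta)=\frac2{\pi^2}\sum_{l\ge1}\frac{\cos2\pi l(v-v')}{l^2}.
$$
The formula also holds for $\delta=0$.

Thus $v\mapsto\Delta_n(u_v)$ is a Fourier series whose $l$th coefficients have standard deviation $O(l^{-2})$, uniformly in $n$. It converges in distribution, in the supremum norm, to a series with independent nondegenerate Gaussian coefficients. The support of this limit contains both $\cos2\pi v$ and $-\cos2\pi v$.

Since $\psi$ is quadratic, $|\widetilde\Delta_n-\Delta_n|\le2S_n^2/\sqrt n$. So for each $\varepsilon>0$ and each sign, the event
$$
\max_i\big|\sqrt n(\widehat D_n(X_i)-\tfrac13)\mp\cos2\pi V_i\big|\le\varepsilon
$$
has probability bounded away from zero for large $n$.

On this event, the retained phases are those in the arc of length $1-p$ centered at $0$ or at $\frac12$, according to the sign. By the Glivenko–Cantelli theorem, the fraction of exceptions vanishes as $n\to\infty$ and then $\varepsilon\to0$. Hence $\widehat\mu$ lies arbitrarily close to each of the two distinct functions
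$$
\pm\frac{\sin\pi(1-p)}{\pi(1-p)}\cos2\pi t
$$
with probability bounded away from zero. ∎
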